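\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Uniform Roe algebras of locally finite groups]{A short proof of the classification of uniform Roe algebras of locally finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Li and Liao proved that the uniform Roe algebra of a countable locally finite group, and even the bijective coarse equivalence class of the group, is determined by the $K_0$-group of the algebra together with the class of the unit. We give a short proof that neither computes this $K_0$-group nor relies on Protasov's classification of locally finite groups. The coarse equivalence is explicit: list both groups coset by coset, and match the $i$-th entries of the two lists. Protasov's theorem follows along the way.
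\end{abstract}

\maketitle

\section{Introduction}

A proper left-invariant metric turns a countable group $\Gamma$ into an object of coarse geometry, and the operators of finite propagation on $\ell^2(\Gamma)$ then generate the \emph{uniform Roe algebra} $C^*_u(\Gamma)$. How much of the geometry can be recovered from this algebra has been studied since the work of \v{S}pakula and Willett \cite{SW13}. For metric spaces of bounded geometry, Baudier, Braga, Farah, Khukhro, Vignati and Willett \cite{BBFKVW} showed that an isomorphism of uniform Roe algebras yields a coarse equivalence, and Vignati \cite{Vig26} recently showed that it yields a bijective one.

For \emph{locally finite} groups, those in which each finite subset generates a finite subgroup, much less than an isomorphism of algebras is needed. Li and Liao \cite{LL} proved the following counterpart of Glimm's classification of UHF algebras \cite{Gli60}.

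\begin{thm}[Li--Liao; see Theorem \ref{thm:main}]\label{thm:intro}
For countable locally finite groups $\Gamma$ and $\Lambda$, each carrying a proper left-invariant metric, the five conditions below are equivalent.
\begin{enumerate}
\item There is a bijective coarse equivalence $\Gamma\to\Lambda$.
\item Some $*$-isomorphism $C^*_u(\Gamma)\to C^*_u(\Lambda)$ carries $\ell^\infty(\Gamma)$ onto $\ell^\infty(\Lambda)$.
\item There is a $*$-isomorphism $C^*_u(\Gamma)\to C^*_u(\Lambda)$.
\item Some isomorphism of ordered groups $K_0(C^*_u(\Gamma))\to K_0(C^*_u(\Lambda))$ sends $[1]_0$ to $[1]_0$.
\item Some isomorphism of groups $K_0(C^*_u(\Gamma))\to K_0(C^*_u(\Lambda))$ sends $[1]_0$ to $[1]_0$.
\end{enumerate}
\end{thm}

The substance of the theorem is $(5)\Longrightarrow(1)$, which the rigidity results above do not give. The proof in \cite{LL} has two long parts. One is Protasov's classification of countable locally finite groups \cite[Theorem 5]{Pro02}, proved in \cite[Theorem 3.10]{LL} by a back-and-forth construction of two interlaced sequences of maps. The other is a computation of $K_0(C^*_u(\Gamma))$ as a quotient of the group of bounded integer sequences \cite[Theorem 4.8]{LL}. This uses the $K$-theory of infinite products of matrix algebras, a coarse embedding into the non-negative integers, and an analysis of the connecting maps in an inductive limit. The two parts are joined by asking which prime powers divide $[1]_0$. Chung and Li follow the same route in their extension to $\ell^p$ uniform Roe algebras \cite[Theorem 4.13]{CL21}.

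The purpose of this note is to remove both parts. Write $\Gamma$ as an increasing union of finite subgroups $\Gamma_n$. We use two observations.
\begin{itemize}
\item The group $\Gamma$ has one enumeration in which, for all $n$ at once, the left cosets of $\Gamma_n$ are the successive intervals of length $|\Gamma_n|$. Intervals of length $k$ refine intervals of length $l$ when $k$ divides $l$, so two groups can be compared simply by matching their enumerations. No back-and-forth is needed.
\item An equation $[1]_0=kx$ in $K_0(C^*_u(\Gamma))$ already holds in a block-diagonal subalgebra, and a single block of that subalgebra shows that $k$ divides some $|\Gamma_n|$. Nothing else about the $K_0$-group is needed.
\end{itemize}
Apart from the basic properties of $K_0$, including its continuity, we quote nothing.

Several ingredients come from earlier work. Testing the divisibility of $[1]_0$ is the idea of Li and Liao, and is familiar from UHF algebras. The block-diagonal subalgebras appear in \cite[Section 8]{WZ10} and \cite[Proposition 4.2]{LL}. Our enumeration is a mixed-radix expansion. It is built by the same recursion that Brodskiy, Dydak, Higes and Mitra use in \cite[Lemma 5.1]{BDHM} to compare groups whose chains of subgroups have equal indices; for general chains they quote Protasov's theorem. An arrangement of cosets into consecutive blocks also underlies \cite[Proposition 4.5]{LL}, where it serves to describe the connecting maps. Our contribution is to notice that such an arrangement already is the required coarse equivalence, and that the connecting maps can be ignored.

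Section 2 fixes the terminology and recalls two standard facts. Section 3 constructs the enumeration and the coarse equivalence. Section 4 finds the divisors of $[1]_0$ and proves the theorem.

\section{Preliminaries}

A map $f$ between metric spaces is \emph{bornologous} if for each $R$ there is an $S$ such that $d(x,x')\le R$ implies $d(f(x),f(x'))\le S$. It is a \emph{coarse equivalence} if, in addition, there is a bornologous map $g$ in the opposite direction with $g\circ f$ and $f\circ g$ at bounded distance from the identity maps. If such an $f$ is bijective, then $f^{-1}$ is at bounded distance from $g=(g\circ f)\circ f^{-1}$, and so is bornologous too. Thus a \emph{bijective coarse equivalence} is the same as a bijection $f$ for which $f$ and $f^{-1}$ are both bornologous.

A metric on a discrete group is \emph{proper} if its balls are finite. Let $\Gamma$ be a countable group with a proper left-invariant metric $d$. An operator $T\in B(\ell^2(\Gamma))$ has \emph{propagation at most $R$} if $\langle T\delta_h,\delta_g\rangle=0$ for all $g,h$ with $d(g,h)>R$. The algebra $C^*_u(\Gamma)$ is the norm closure of the operators of finite propagation, and $\ell^\infty(\Gamma)$ is its subalgebra of diagonal operators.

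The first fact is well known; see \cite[proof of Theorem 4]{BNW07} or \cite[Proposition 2.3]{LL}.

\begin{prop}\label{prop:bce}
A bijective coarse equivalence $f:\Gamma\to\Lambda$ induces a $*$-isomorphism $C^*_u(\Gamma)\to C^*_u(\Lambda)$ carrying $\ell^\infty(\Gamma)$ onto $\ell^\infty(\Lambda)$.
\end{prop}

\begin{proof}
Conjugation by the unitary $\delta_g\mapsto\delta_{f(g)}$ moves the $(g,h)$ entry of a matrix to position $(f(g),f(h))$. It therefore maps the diagonal operators onto the diagonal operators. Since $f$ and $f^{-1}$ are bornologous, it also maps the operators of finite propagation onto the operators of finite propagation. Now take closures.
\end{proof}

The second fact is the \emph{continuity of $K_0$} \cite[Theorem 6.3.2]{RLL}, which requires no separability assumption. Let $A_0\subseteq A_1\subseteq\cdots$ be $C^*$-subalgebras with dense union in a $C^*$-algebra $A$. Then every element of $K_0(A)$ is the image of an element of some $K_0(A_j)$. Moreover, two elements of $K_0(A_j)$ with the same image in $K_0(A)$ have the same image in $K_0(A_n)$ for some $n\ge j$.

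\section{Locally finite groups and their enumerations}

From now on, $\Gamma$ and $\Lambda$ are countable locally finite groups, finite or infinite, with proper left-invariant metrics, both denoted by $d$. For $n\ge0$, let $\Gamma_n$ be the subgroup generated by the ball $\{g\in\Gamma: d(e,g)\le n\}$. These subgroups are finite, they increase to $\Gamma$, and $\Gamma_0=\{e\}$. Since $d(g,h)=d(e,g^{-1}h)$, we have
\begin{equation}\label{eq:cosets}
d(g,h)\le n\quad\Longrightarrow\quad g\Gamma_n=h\Gamma_n\quad\Longrightarrow\quad d(g,h)\le\diam\Gamma_n .
\end{equation}
Define $\Lambda_n$ in the same way. By a \emph{$k$-interval} we mean a set of integers of the form $\{jk,jk+1,\dots,jk+k-1\}$ with $j\ge0$.

\begin{lem}\label{lem:list}
There is an enumeration $(g_i)_{0\le i<|\Gamma|}$ of $\Gamma$, without repetitions, such that for every $n$ the index set of each left coset of $\Gamma_n$ is a $|\Gamma_n|$-interval.
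\end{lem}

\begin{proof}
We define a list $L_n$ of the elements of $\Gamma_n$ recursively, starting with $L_0=(e)$. Given $L_n$, choose representatives $e,t_1,\dots,t_r$ of the left cosets of $\Gamma_n$ in $\Gamma_{n+1}$, and let $L_{n+1}$ be the concatenation
\[
L_{n+1}=(L_n,\ t_1L_n,\ \dots,\ t_rL_n).
\]
Each list is an initial segment of the next, so together they give an enumeration $L$ of $\Gamma$.

Fix $n$. By induction on $m\ge n$, the list $L_m$ is a concatenation of left translates of $L_n$. Hence so is $L$. Each of these translates has length $|\Gamma_n|$ and lists one left coset of $\Gamma_n$.
\end{proof}

\begin{example}
Let $\Gamma=\bigoplus_{j\ge1}\Z/2\Z$, and let the distance between distinct elements be the last coordinate at which they differ. One may take for $g_i$ the sequence of binary digits of $i$, starting with the units digit.
\end{example}

\begin{prop}\label{prop:match}
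Suppose that each $|\Gamma_n|$ divides some $|\Lambda_m|$, and that each $|\Lambda_m|$ divides some $|\Gamma_n|$. If $(g_i)$ and $(h_i)$ enumerate $\Gamma$ and $\Lambda$ as in Lemma \ref{lem:list}, then $f(g_i)=h_i$ defines a bijective coarse equivalence $f:\Gamma\to\Lambda$.
\end{prop}

\begin{proof}
The hypothesis gives $|\Gamma|=\sup_n|\Gamma_n|=\sup_m|\Lambda_m|=|\Lambda|$ in $\{1,2,\dots,\infty\}$, so $f$ is a well-defined bijection. Given $n$, choose $m$ such that $|\Gamma_n|$ divides $|\Lambda_m|$. Every $|\Gamma_n|$-interval is then contained in a $|\Lambda_m|$-interval, so $f$ maps each left coset of $\Gamma_n$ into a left coset of $\Lambda_m$. By \eqref{eq:cosets},
\[
d(g,g')\le n\quad\Longrightarrow\quad d(f(g),f(g'))\le\diam\Lambda_m .
\]
Thus $f$ is bornologous, and by symmetry so is $f^{-1}$.
\end{proof}

\section{The class of the unit and classification}

We now read the hypothesis of Proposition \ref{prop:match} off the class of the unit.

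\begin{prop}\label{prop:unit}
Let $k$ be a positive integer. The equation $[1]_0=kx$ has a solution $x\in K_0(C^*_u(\Gamma))$ if and only if $k$ divides $|\Gamma_n|$ for some $n$.
\end{prop}

\begin{proof}
Let
\[
A_n=\prod_{C\in\Gamma/\Gamma_n}B(\ell^2(C))\subseteq B(\ell^2(\Gamma))
\]
be the $C^*$-algebra of bounded operators that are block-diagonal with respect to the left cosets of $\Gamma_n$. These algebras increase with $n$ and contain the identity. By \eqref{eq:cosets}, $A_n$ contains all operators of propagation at most $n$, and its elements have propagation at most $\diam\Gamma_n$. So $\bigcup_nA_n$ is a dense subalgebra of $C^*_u(\Gamma)$.

Suppose that $k$ divides $|\Gamma_n|$. Every block of $A_n$ is a copy of $M_{|\Gamma_n|}(\C)$, so $A_n$ contains a unital copy of $M_k(\C)$. A minimal projection $p$ of this copy satisfies $[1]_0=k[p]_0$.

Conversely, suppose that $[1]_0=kx$. By continuity of $K_0$, the element $x$ is the image of some $y\in K_0(A_j)$. Then $[1]_0$ and $ky$ have the same image in $K_0(C^*_u(\Gamma))$, and hence in $K_0(A_n)$ for some $n\ge j$. So $[1]_0$ is divisible by $k$ in $K_0(A_n)$. Restriction to the single block $C=\Gamma_n$ is a unital $*$-homomorphism $A_n\to M_{|\Gamma_n|}(\C)$. The induced homomorphism
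\[
K_0(A_n)\longrightarrow K_0(M_{|\Gamma_n|}(\C))=\Z
\]
sends $[1]_0$ to $|\Gamma_n|$. Therefore $k$ divides $|\Gamma_n|$.
\end{proof}

\begin{thm}[Theorem \ref{thm:intro}]\label{thm:main}
For countable locally finite groups $\Gamma$ and $\Lambda$ with proper left-invariant metrics, conditions {\rm(1)--(5)} of Theorem \ref{thm:intro} are equivalent.
\end{thm}

\begin{proof}
$(1)\Longrightarrow(2)$: This is Proposition \ref{prop:bce}.

$(2)\Longrightarrow(3)\Longrightarrow(4)\Longrightarrow(5)$: The first and last implications discard information, and the middle one is the functoriality of ordered $K_0$.

$(5)\Longrightarrow(1)$: By (5), the two unit classes are divisible by the same positive integers. By Proposition \ref{prop:unit}, an integer $k\ge1$ therefore divides some $|\Gamma_n|$ exactly when it divides some $|\Lambda_m|$. Taking $k=|\Gamma_n|$, and then $k=|\Lambda_m|$, gives the hypothesis of Proposition \ref{prop:match}, which supplies a bijective coarse equivalence.
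\end{proof}

\begin{rem}
The hypothesis of Proposition \ref{prop:match} follows from (5) and implies (1), so it is equivalent to all five conditions. Every finite subgroup of $\Gamma$ lies in some $\Gamma_n$, and likewise for $\Lambda$. The hypothesis thus says that the order of each finite subgroup of either group divides the order of a finite subgroup of the other. We have therefore also proved both directions of Protasov's theorem \cite[Theorem 5]{Pro02}.
\end{rem}

\begin{rem}
Any group homomorphism that sends $[1]_0$ to $[1]_0$ carries an equation $[1]_0=kx$ to another such equation. So in (5) it is enough to have a homomorphism preserving $[1]_0$ in each direction, with no relation between the two. In particular, if each of $C^*_u(\Gamma)$ and $C^*_u(\Lambda)$ admits a unital $*$-homomorphism to the other, then the two algebras are $*$-isomorphic.
\end{rem}

\begin{thebibliography}{99}

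\bibitem{BBFKVW}
F.~P. Baudier, B.~M. Braga, I.~Farah, A.~Khukhro, A.~Vignati and R.~Willett,
\emph{Uniform Roe algebras of uniformly locally finite metric spaces are rigid},
Invent. Math. \textbf{230} (2022), 1071--1100.

\bibitem{BDHM}
N.~Brodskiy, J.~Dydak, J.~Higes and A.~Mitra,
\emph{Dimension zero at all scales},
Topology Appl. \textbf{154} (2007), 2729--2740; arXiv:math/0607241.

\bibitem{BNW07}
J.~Brodzki, G.~A. Niblo and N.~J. Wright,
\emph{Property A, partial translation structures, and uniform embeddings in groups},
J. Lond. Math. Soc. (2) \textbf{76} (2007), 479--497.

\bibitem{CL21}
Y.~C. Chung and K.~Li,
\emph{Structure and $K$-theory of $\ell^p$ uniform Roe algebras},
J. Noncommut. Geom. \textbf{15} (2021), 581--614; arXiv:1904.07050.

\bibitem{Gli60}
J.~Glimm,
\emph{On a certain class of operator algebras},
Trans. Amer. Math. Soc. \textbf{95} (1960), 318--340.

\bibitem{LL}
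K.~Li and H.-C. Liao,
\emph{Classification of uniform Roe algebras of locally finite groups},
J. Operator Theory \textbf{80} (2018), 25--46; arXiv:1705.03716. Statement numbers refer to the 2017 preprint.

\bibitem{Pro02}
I.~V. Protasov,
\emph{Morphisms of ball's structures of groups and graphs},
Ukrainian Math. J. \textbf{54} (2002), no.~6.

\bibitem{RLL}
M.~R{\o}rdam, F.~Larsen and N.~J. Laustsen,
\emph{An Introduction to $K$-Theory for $C^*$-Algebras},
London Math. Soc. Student Texts 49, Cambridge University Press, 2000.

\bibitem{SW13}
J.~\v{S}pakula and R.~Willett,
\emph{On rigidity of Roe algebras},
Adv. Math. \textbf{249} (2013), 289--310.

\bibitem{Vig26}
A.~Vignati,
\emph{The rigidity problem for uniform Roe algebras},
preprint (2026), arXiv:2602.01998.

\bibitem{WZ10}
W.~Winter and J.~Zacharias,
\emph{The nuclear dimension of $C^*$-algebras},
Adv. Math. \textbf{224} (2010), 461--498.

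\end{thebibliography}

\end{document}
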